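\documentclass[a4paper,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,booktabs,paralist}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\pos}{pos}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{A Robinson--Schensted Correspondence Between Alternating Sign Trapezoids and Column Strict Shifted Plane Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a weight-preserving bijection between alternating sign trapezoids whose $-1$s lie in distinct central columns and column strict shifted plane partitions whose special parts satisfy a matching condition. Neither the number of $-1$s nor the number of rows of the plane partition is bounded, and both directions run in polynomial time. For fixed height and growing width, the bijection covers almost all objects of every weight. It is a cyclic jeu de taquin on closed walks in the Bruhat order. The same mechanism shows that the number of $n\times n$ alternating sign matrices is the trace of the substitution $z\mapsto 1/(1-z)$ on the monomial basis of the coinvariant algebra. We do not obtain a bijection for the remaining trapezoids.
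\end{abstract}

\section{Introduction}

Mills, Robbins, and Rumsey \cite{MRR83} conjectured that the number of $-1$s in alternating sign matrices (ASMs) is distributed like the number of special parts in descending plane partitions (DPPs). Behrend, Di Francesco, and Zinn-Justin \cite{BDZ12} proved this by computation. The phenomenon persists in a one-parameter family. Fischer \cite{Fis19} showed that alternating sign trapezoids (ASTZs), which extend the alternating sign triangles of \cite{ABF20}, are equinumerous with column strict shifted plane partitions (CSSPPs), which extend DPPs. H\"ongesberg \cite{Hon20} refined this by four statistics, including the number of $-1$s.

One would like to explain these identities by an algorithm of Robinson--Schensted type. The bijections in \cite{Ayy10,Str11,Ful18} concern arrays without $-1$s, and the construction of Fischer and Konvalinka \cite{FK19} does not keep track of the $-1$s. Fischer and Schreier-Aigner \cite{FSA23} found many further equidistributed statistics on extended objects. A recent preprint of Schlosser \cite{Sch26} announces a statistic-preserving bijection between square ASMs and DPPs; we do not use it. The work closest to ours is that of H\"ongesberg \cite{Hon21}, who gave weight-preserving bijections for CSSPPs with one row. These correspond to ASTZs made of a single osculating path, and he showed that several paths cannot be treated one at a time.

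In this paper, we allow any number of paths. We impose a condition of a different kind, analogous to passing from semistandard to standard tableaux.

\begin{definition}
Let $n\ge1$ and $l\ge2$. An \emph{$(n,l)$-alternating sign trapezoid} is an array of $n$ centred rows of lengths $l+2n-2,\dots,l+2,l$, from top to bottom, with entries in $\{-1,0,1\}$, such that
\begin{compactitem}
\item all partial sums of rows, taken from the left, and of columns, taken from the top, are $0$ or $1$;
\item every row has sum $1$;
\item the $l-2$ \emph{central} columns have sum $0$.
\end{compactitem}
A column with sum $0$ or $1$ is a \emph{$0$-column} or a \emph{$1$-column}, and a $1$-column with bottom entry $0$ is a \emph{$10$-column}. The ASTZ is \emph{standard} if its $-1$s lie in pairwise distinct central columns. The set of these columns, a subset of $\{1,\dots,l-2\}$, is its \emph{support}.
\end{definition}

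The \emph{weight} of an ASTZ is $M^\mu R^rP^pQ^q$, where
\begin{align*}
\mu&\coloneqq\text{\# $-1$s}, & p&\coloneqq\text{\# $10$-columns among the $n$ leftmost columns},\\
r&\coloneqq\text{\# $1$-columns among the $n$ leftmost}, & q&\coloneqq\text{\# $10$-columns among the $n$ rightmost columns}.
\end{align*}

\begin{definition}
A \emph{column strict shifted plane partition} of shape $\lambda_1>\dots>\lambda_r>0$ is an array of positive integers $\pi_{i,j}$, where $1\le i\le r$ and $i\le j<i+\lambda_i$, with weakly decreasing rows and strictly decreasing columns. It has \emph{class} $k$ if $\pi_{i,i}=k+\lambda_i$ for all $i$. The \emph{level} of the part $\pi_{i,j}$ is $\pi_{i,j}-(j-i)$.

Fix $d\in\{1,\dots,k\}$. A part is \emph{special} if it is at least $2$ and its level is at most $k$ and different from $d$. The CSSPP is \emph{standard} if its special parts have pairwise distinct positive levels. We number the levels in $\{1,\dots,k\}\setminus\{d\}$ by $1,\dots,k-1$, starting from the largest. The numbers of the levels taken by special parts form the \emph{support}.
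\end{definition}

As in \cite{Hon20,Hon21}, the \emph{weight} of a CSSPP is $M^\mu R^rP^pQ^q$, where $\mu$ counts the special parts, $r$ the rows, $p$ the parts of level $d$, and $q$ the parts equal to $1$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $l\ge2$, and $1\le d\le l-1$. The construction in Section~\ref{sec:construction} is a bijection between standard $(n,l)$-ASTZs and standard CSSPPs of class $l-1$ with at most $n$ parts in the first row. It preserves the weight and the support. The bijection and its inverse can be computed in time polynomial in $n$ and $l$.
\end{theorem}

Standard objects are the typical ones in wide trapezoids.

\begin{corollary}\label{cor:almost}
Fix $n$ and a weight attained by some ASTZ with $n$ rows. As $l\to\infty$, the bijection covers a proportion $1-O(1/l)$ of the $(n,l)$-ASTZs of this weight, and the same proportion of the corresponding CSSPPs.
\end{corollary}

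We write a CSSPP as a term in the trace of an operator on the coinvariant algebra $H_n$. This is the quotient of $\mathbb Z[z_1,\dots,z_n]$ by the ideal generated by the symmetric polynomials without constant term. The same point of view gives a formula that needs no standardness assumption.

Consider matrices with $n$ rows that satisfy the first two conditions for ASTZs and have prescribed column sums. They encode monotone triangles with prescribed bottom row. Let $g_i$ be the number of $0$-columns to the right of the $i$th $1$-column. Let $\nu$ count the zero entries at which the partial column sum is $1$ and the partial row sum is $0$. For ASMs, $\nu$ is the inversion statistic of \cite{BDZ12} up to a reflection.

\begin{theorem}\label{thm:trace}
The sum of $x^\nu M^\mu$ over these matrices is the trace of the linear map on $H_n[x,M]$ given on the monomial basis by
\[
\prod_{i=1}^n z_i^{\alpha_i}\longmapsto\prod_{i=1}^n(1-Mz_i)^{-g_i}\Bigl(1+\frac{xz_i}{1-Mz_i}\Bigr)^{\alpha_i}\qquad(0\le\alpha_i\le n-i).
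\]
In particular, the number of $n\times n$ ASMs is the trace of $\prod z_i^{\alpha_i}\mapsto\prod(1-z_i)^{-\alpha_i}$.
\end{theorem}

Section~\ref{sec:loops} introduces the closed walks that we call loops and describes both families in a common language. Section~\ref{sec:construction} contains the bijection and the proofs. In Section~\ref{sec:remarks}, we discuss related constructions and the limits of the method.

\section{Loop representations}\label{sec:loops}

\subsection{Loops}

Let $\ell$ denote the length function of $S_n$, let $s_i$ be the adjacent transpositions, and put $\pos(w)\coloneqq w^{-1}(n)$. Going down in the Bruhat order never decreases $\pos$.

The Schubert polynomials $\Sch_w$, $w\in S_n$, form a basis of $H_n$. As polynomials, they have the same span as the monomials in Theorem~\ref{thm:trace}. For a linear map $C$ on $H_n$, we write $C(u,w)$ for the coefficient of $\Sch_w$ in $C\Sch_u$. We identify a polynomial with multiplication by it. We use the following known facts.
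\begin{compactitem}
\item \emph{Divided differences} \cite{Mac91}. We have $\partial_i\Sch_w=\Sch_{ws_i}$ if $w(i)>w(i+1)$, and $\partial_i\Sch_w=0$ otherwise. The same holds for the double Schubert polynomials $\Sch_w(z;y)$.
\item \emph{Monk's rule} \cite{Mac91,KV97}. The entry $z_j(u,w)$ is nonzero exactly if $w$ arises from $u$ by exchanging $u(j)$ with another entry and $\ell(w)=\ell(u)+1$. It then equals the sign of $w(j)-u(j)$. The same rule, with $w$ ranging over $S_\infty$, expands $(z_j-y_{u(j)})\Sch_u(z;y)$ into double Schubert polynomials.
\item \emph{Pieri's rule} \cite{Sot96}. Let $B$ be the elementary symmetric polynomial $e_m(z_1,\dots,z_j)$. Then $B(u,w)=1$ if $w=u\,(a_1\,b_1)\cdots(a_m\,b_m)$, where $a_i\le j<b_i$, each factor raises the length by one, and the $a_i$ are distinct. Otherwise, $B(u,w)=0$. For the complete symmetric polynomial $h_m(z_1,\dots,z_j)$, the $b_i$ are distinct instead.
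\item \emph{Expansions} \cite{Mac91,FS94}. We have $\Sch_w(z;y)=\sum\Sch_v(-y)\Sch_u(z)$, summed over $u=vw$ with $\ell(u)=\ell(w)-\ell(v)$. The coefficient of $\prod y_t^{m_t}$ in $\Sch_v(y)$ counts the length-additive factorisations $v=v_1\cdots v_{n-1}$ in which $v_t$ is a product of $m_t$ factors $s_i$ with strictly decreasing indices $i\ge t$.
\end{compactitem}

We call the $e_m(z_1,\dots,z_j)$ and $h_m(z_1,\dots,z_j)$ \emph{Pieri polynomials}, and set $e_{-1}=h_{-1}=0$. Their entries can be computed in polynomial time. Indeed, for $e_m$, the transpositions sharing an index $b_i$ form one cycle of $u^{-1}w$, which determines them and their order. Different cycles move disjoint sets of positions. It thus remains to check that there are $m$ transpositions, that each raises the length, and that the total increase is $m$. The case of $h_m$ is symmetric.

For $1\le t\le n-1$, we define a matrix $A_t$ with entries in $\{0,1\}$ by
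\[
A_t(w,u)=1\iff u=s_{i_m}\cdots s_{i_1}w\ \text{ with }\ m\ge0,\quad t\le i_1<\dots<i_m<n,\quad \ell(u)=\ell(w)-m.
\]

\begin{lemma}\label{lem:commute}
Each $A_t$ commutes with the divided differences. Fix $j$ and put
\[
Z_t(u,w)\coloneqq z_j(u,w)+[\,u=w\text{ and }u(j)>t\,],
\]
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ otherwise. If $\pos(u)>j$, then
\begin{equation}\label{eq:commute}
\sum_vZ_t(u,v)A_t(v,w)=\sum_vA_t(u,v)Z_{t-1}(v,w).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sch^{(t)}_w$ be $\Sch_w(z;y)$ at $y_1=\dots=y_t=-1$ and $y_i=0$ for $i>t$. By the two expansions above, these polynomials are linearly independent for fixed $t$, and
\[
\Sch^{(t)}_w=\sum_uA_t(w,u)\,\Sch^{(t-1)}_u.
\]
The divided differences act on both families by the same rule, which gives the first claim.

Suppose $\pos(u)>j$. Exchanging $u(j)$ with an entry beyond position $n$ raises the length by more than one, because the entry $n$ lies between them in position and in value. Monk's rule therefore stays in $S_n$ and reads $(1+z_j)\Sch^{(t)}_u=\sum_vZ_t(u,v)\Sch_v^{(t)}$. Every $v$ with $A_t(u,v)=1$ also has $\pos(v)>j$. Hence both sides of \eqref{eq:commute} are the coefficient of $\Sch_w^{(t-1)}$ in $(1+z_j)\Sch_u^{(t)}$.
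\end{proof}

\begin{definition}
Let $\mathbf B=(B_1,\dots,B_s)$ be a list of Pieri polynomials. A \emph{$\mathbf B$-loop} is a closed sequence
\[
w_0\xrightarrow{B_1}w_1\xrightarrow{B_2}\cdots\xrightarrow{B_s}w_s\xrightarrow{A_{n-1}}w_{s+1}\xrightarrow{A_{n-2}}\cdots\xrightarrow{A_1}w_0
\]
in $S_n$, where $u\xrightarrow{C}w$ means $C(u,w)=1$. Its \emph{top} is $w_s$, and its \emph{position} is $\pos(w_s)$. It has \emph{type} $(a,b)$ if all its permutations increase on the first $a$ and on the last $b$ positions.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{compactenum}[(a)]
\item Suppose all $B_i$ are symmetric in $z_j,z_{j+1}$. Then either all permutations of a loop have a descent at $j$, or none has. Multiplying all of them by $s_j$ on the right is a bijection between these two kinds of loops.
\item Suppose no $B_i$ involves $z_n$. Then deleting the entry $n$ is a bijection from the $\mathbf B$-loops in $S_n$ of position $n$ to the $\mathbf B$-loops in $S_{n-1}$.
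\end{compactenum}
\end{lemma}

\begin{proof}
(a) Every matrix $C$ in the loop commutes with $\partial_j$. Let $w$ have a descent at $j$. Comparing coefficients of $\Sch_{ws_j}$ in $\partial_jC\Sch_u=C\partial_j\Sch_u$ gives $C(u,w)=0$ if $u$ has an ascent at $j$, and $C(u,w)=C(us_j,ws_j)$ otherwise. So an ascent propagates around the loop, and the bijection follows.

(b) All permutations of a loop lie below its top in the Bruhat order, so they all fix $n$. On such permutations, $A_{n-1}$ is the identity and the other matrices restrict to those for $S_{n-1}$.
\end{proof}

\subsection{ASTZs row by row}\label{sec:rows}

We enlarge the class of standard ASTZs so that it is closed under removing the bottom row. A \emph{datum} is a tuple $D=(n,a,p,W,q)$, where $W$ is a word of length $l-2$ in the letters $\circ$, $\bullet$, and $\up$. Put
\[
b\coloneqq n-a-\#\{\text{arrows in }W\}.
\]
Let $\mathcal T(D)$ be the set of arrays of the shape of an $(n,l)$-ASTZ that satisfy the first two conditions for ASTZs and the following ones:
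\begin{compactitem}
\item the sequence of nonzero entries of a central column is empty, $(1,-1)$, or $(1)$, according to whether its letter is $\circ$, $\bullet$, or $\up$;
\item no other column contains a $-1$;
\item the statistics $r,p,q$ take the values $a,p,q$.
\end{compactitem}
Such an array has $b$ $1$-columns among its $n$ rightmost columns. If $W$ contains no arrow, $\mathcal T(D)$ is the set of standard ASTZs with a given weight and support.

We also attach loops to $D$. Form the \emph{string} $\mathsf e_p\,W\,\mathsf h_q$. Replace the symbols $\mathsf e_p$, $\bullet$, and $\mathsf h_q$ by $e_p$, $e_1$, and $h_q$ in the variables $z_1,\dots,z_j$, where
\begin{equation}\label{eq:index}
j=a+\#\{\text{arrows to the left of the symbol}\}.
\end{equation}
This gives a list of Pieri polynomials. Let $\mathcal L(D)$ be the set of its loops of type $(a,b)$.

Both sets are empty by convention if one of $a,b,p,q$ is negative. For $n=0$, we admit the empty array and the empty permutation. Then both sets have one element if $a=p=q=0$ and $W$ consists of $\circ$s, and both are empty otherwise.

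When the bottom row of an array is removed, the two columns containing its outer cells become central. So $W$ gains a letter at each end. Table~\ref{tab:row} lists all possibilities for the cells of this row.

\begin{table}[ht]
\centering
\caption{Reading the bottom row from left to right. Here $\sigma$ is the sum of the entries already read.}\label{tab:row}
\medskip
\begin{tabular}{clcccl}
\toprule
line & cell & $\sigma$ & entry & new letter & decreased by one\\
\midrule
1 & first & $0$ & $0$ & $\circ$ & \\
2 & first & $0$ & $1$ & $\circ$ & $a$\\
3 & first & $0$ & $0$ & $\up$ & $a$ and $p$\\
\midrule
4 & central, any letter & $0$ or $1$ & $0$ & unchanged & \\
5 & central, letter $\up$ & $0$ & $1$ & $\circ$ & \\
6 & central, letter $\bullet$ & $1$ & $-1$ & $\up$ & \\
\midrule
7 & last & $0$ & $1$ & $\circ$ & \\
8 & last & $1$ & $0$ & $\circ$ & \\
9 & last & $1$ & $0$ & $\up$ & $q$\\
\bottomrule
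\end{tabular}
\end{table}

A consistent choice of one line for each cell is a \emph{row} $D\to D'$, where $D'$ is the resulting datum with $n-1$ in place of $n$. By the definitions, removing the bottom row is a bijection
\begin{equation}\label{eq:Trec}
\mathcal T(D)\longrightarrow\bigsqcup_{D\to D'}\mathcal T(D').
\end{equation}

\subsection{CSSPPs as loops}

\begin{proposition}\label{prop:csspp}
Let $D=(n,r,p,W,q)$, where $W$ has no arrows. Then $\mathcal L(D)$ is in bijection with the standard CSSPPs of class $k=l-1$ that have at most $n$ parts in the first row, statistics $r,p,q$, and support marked by the $\bullet$s of $W$. Both directions take polynomial time.
\end{proposition}

\begin{proof}
A permutation that increases on the first $r$ and the last $n-r$ positions is determined by its first $r$ values. We regard them as a strict partition with $r$ parts, drawn as a shifted diagram. Then $e_m(z_1,\dots,z_r)$ adds $m$ cells in distinct rows and $h_m(z_1,\dots,z_r)$ adds $m$ cells in distinct columns, without creating a new row or a part exceeding $n$. The matrix $A_t$ lowers some of the parts exceeding $t$ by one, in such a way that the parts remain distinct.

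In a CSSPP, the levels decrease strictly along rows and weakly down columns. Let $\lambda$ be the shape and, for $t\ge1$, let $\lambda^t$ be the shape formed by the cells of level at least $t$. We obtain a chain
\[
\lambda^{k+1}\subseteq\lambda^k\subseteq\dots\subseteq\lambda^1\subseteq\lambda
\]
of shapes with $r$ rows. In a standard CSSPP, level $d$ adds $p$ cells in distinct rows, each level in the support adds one cell, and the other levels in $\{1,\dots,k\}$ add none. The cells of $\lambda/\lambda^1$ are exactly those containing a $1$, and they lie in distinct columns. Conversely, each such chain describes a valid filling of $\lambda/\lambda^{k+1}$, because off-diagonal parts of positive level are at least $2$.

The remaining levels in row $i$ are $k+\lambda_i$ and $k+t$ for $t$ in some set $E_i\subseteq\{1,\dots,\lambda_i-1\}$. Starting from $\lambda$, we let the step $A_t$ lower the $i$th part exactly if $t<\lambda_i$ and $t\notin E_i$. This part exceeds $t$ before the step $A_t$ if and only if $t<\lambda_i$, so every sequence of lowerings arises from unique sets $E_i$. After the step, the part equals $t-1+\lambda_i^{k+t}$ if $t\le\lambda_i$, and $\lambda_i$ otherwise. Thus the parts stay distinct if and only if every $\lambda^{k+t}$ is a strict partition, which is the column condition. The sequence ends in $\lambda^{k+1}$, so it closes the loop.

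The loop obtained has the required list, except that $e_p$ stands at the place of level $d$. We move it to the front by exchanging it with one $e_1$ at a time. As $e_1e_p=e_pe_1$, both orders admit the same number of intermediate shapes between two given shapes. There are at most $n$ of them, and we match them in lexicographic order.
\end{proof}

\section{The construction}\label{sec:construction}

We show that loops satisfy the recursion \eqref{eq:Trec} bijectively.

\subsection{The slide}

The basic operation moves an arrow across one symbol of the string. By \eqref{eq:index}, that symbol loses its last variable $z_j$. The change is described by
\begin{equation}\label{eq:split}
\begin{aligned}
e_m(z_1,\dots,z_j)&=e_m(z_1,\dots,z_{j-1})+z_j\,e_{m-1}(z_1,\dots,z_{j-1}),\\
h_m(z_1,\dots,z_j)&=h_m(z_1,\dots,z_{j-1})+z_j\,h_{m-1}(z_1,\dots,z_j).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:slide}
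Let $a<j\le n-b$. Let $\mathbf B,\mathbf B',\mathbf B''$ be lists of $s\ge2$ Pieri polynomials, all symmetric in the first $a$ and in the last $b$ variables. Suppose the lists differ only in their $i$th entries, and that these satisfy $B=B'+z_jB''$. Among loops of type $(a,b)$, there is a bijection
\[
\{\mathbf B\text{-loops of position }j\}\longrightarrow\{\mathbf B'\text{-loops of position }j\}\sqcup\{\mathbf B''\text{-loops of position}>j\},
\]
computable in both directions in time polynomial in $n$ and $s$.
\end{proposition}

We call this bijection the \emph{slide}. It \emph{passes} if it produces a $\mathbf B'$-loop, and it \emph{stops} otherwise.

\begin{proof}
For $n=1$, we have $z_1=0$ in $H_1$ and the claim is trivial. Let $n\ge2$. Put $N=s+n-1$, and let $C_1,\dots,C_N$ be the entries of $\mathbf B''$ followed by $A_{n-1},\dots,A_1$. We say that \emph{place} $c$ lies between $C_c$ and $C_{c+1}$, with indices modulo $N$. Define
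\[
T_c\coloneqq z_j\quad(0\le c\le s),\qquad T_{s+c}\coloneqq Z_{n-1-c}\quad(1\le c\le n-2).
\]

\emph{Local identities.} We have
\begin{equation}\label{eq:local}
\sum_vT_{c-1}(u,v)\,C_c(v,w)=\sum_vC_c(u,v)\,T_c(v,w)+[c=N]\,C_N(u,w).
\end{equation}
For $1\le c\le s$, this is the commutativity of $H_n$. For $s<c\le N$, it holds whenever $\pos(u)>j$, by Lemma~\ref{lem:commute}. Here we use that $Z_{n-1}(u,v)=z_j(u,v)$ for such $u$, and that $Z_0$ is $z_j$ plus the identity matrix. By assumption, we also have
\begin{equation}\label{eq:junction}
B(u,w)=\sum_vC_i(u,v)\,T_i(v,w)+B'(u,w).
\end{equation}
All nonzero terms in these identities equal $\pm1$. If $u$ increases on the first $a$ and the last $b$ positions, then so does every $v$ that contributes, by the argument for Lemma~\ref{lem:basic}(a). From now on, all permutations are of this kind.

\emph{Broken loops.} A \emph{broken loop} is defined like a $\mathbf B''$-loop, except that one place $c$ carries a pair $(v,v')$ with $T_c(v,v')\neq0$, called the \emph{break}. The step $C_c$ ends in $v$, and the step $C_{c+1}$ starts from $v'$. The \emph{sign} is $T_c(v,v')$. The break is \emph{neutral} if $v=v'$; it is then positive and lies at one of the places $s+1,\dots,N-1$. The position of a broken loop is that of the permutation in which $C_s$ ends. A broken loop is \emph{active} if its position exceeds $j$, or if its position equals $j$ and $i\le c<s$.

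We will need that
\begin{equation}\label{eq:pos}
z_j(v,v')\ne0\quad\text{implies}\quad\bigl(\pos(v)>j\iff\pos(v')\ge j\bigr).
\end{equation}
Indeed, the exchange moves the larger of its two entries to the left. So it fixes the entry $n$, moves it from the right to position $j$, or moves it from position $j$ to the left. In the first case, $n$ is not in position $j$.

\emph{Frames.} A \emph{frame at $c$}, where $1\le c\le N$, assigns one permutation to each place, such that all steps other than $C_c$ are valid. Let $u$, $w$, and $\tau$ be its permutations at the places $c-1$, $c$, and $s$. The frame is \emph{active} in the following three cases, and we attach an identity to it:
\begin{compactitem}
\item if $\pos(\tau)>j$, we attach \eqref{eq:local};
\item if $\pos(\tau)=j$ and $i<c\le s$, we attach \eqref{eq:local};
\item if $\pos(\tau)=j$ and $c=i$, we attach \eqref{eq:junction}.
\end{compactitem}
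For $c>s$, we have $\pos(u)\ge\pos(\tau)>j$, so the attached identity is valid.

Each nonzero term of the identity completes the frame. A term indexed by $v$ gives a loop broken at $c-1$ if it stands on the left, and a loop broken at $c$ if it stands on the right. The value of the term is the sign of the broken loop. The terms $B(u,w)$, $B'(u,w)$, and $C_N(u,w)$ give unbroken loops in the three sets of the proposition, and each of those loops arises exactly once.

The broken loops obtained are active. This is immediate unless the frame is at $s$ and the term is on the right, in which case it follows from \eqref{eq:pos}. Conversely, consider an active loop with break $(v,v')$ at $c$. Forgetting $v'$ gives a frame at $c+1$, and forgetting $v$ gives a frame at $c$. Both are active, where for $c=s$ we use \eqref{eq:pos} again. Hence every active broken loop occurs exactly twice, once on the left and once on the right of an identity.

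\emph{The bijection.} In an active frame, we call the positive terms on the left and the negative terms on the right \emph{incoming}. The other nonzero terms are \emph{outgoing}. By the attached identity, there are equally many of each. We sort both sets by the value $v(j)$, putting left terms first in case of a tie and taking $v=w$ for unbroken terms. We then match them in this order.

Every active broken loop is incoming once and outgoing once. The $\mathbf B$-loops are only incoming, and the $\mathbf B'$- and $\mathbf B''$-loops are only outgoing. The matchings therefore form disjoint directed paths and cycles. The paths lead from the $\mathbf B$-loops to the $\mathbf B'$- and $\mathbf B''$-loops, and following them is the desired bijection.

\emph{Length of the paths.} The \emph{height} of a frame or broken loop is the sum, over all places, of the smallest value at $j$ of a permutation in that place. It lies between $N$ and $Nn$.

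By Monk's rule, the sign of a non-neutral break $(v,v')$ is the sign of $v'(j)-v(j)$. So an incoming broken loop adds to the frame a permutation whose value at $j$ is at least that of the permutation already in the same place. Its height equals the height of the frame. An outgoing broken loop adds a permutation with a strictly smaller value, unless its break is neutral.

Hence the height never increases along a path, and it drops at every step that produces a non-neutral break. A neutral break can only be followed by another neutral break at the next place, so at most $n-2$ of them occur in a row. A path thus has $O(Nn^2)$ steps. Each frame has $O(n)$ terms, and they can be listed in polynomial time.
\end{proof}

\subsection{From CSSPPs to ASTZs}

\begin{proposition}\label{prop:row}
For every datum $D$ with $n\ge1$, there is a bijection $\mathcal L(D)\to\bigsqcup_{D\to D'}\mathcal L(D')$, computable in both directions in polynomial time.
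\end{proposition}

\begin{proof}
We move a head through the string from left to right, changing the string and the loop as we go. When $\sigma=1$, the head carries an additional arrow, which counts in \eqref{eq:index} and in the definition of $b$. Let $j$ be the current value of $a$ plus the number of arrows to the left of the head or carried by it. Between two cells, the current object is a loop of type $(a,b)$ for the current string, and
\begin{equation}\label{eq:invariant}
\text{its position is $>j$ if $\sigma=0$, and equal to $j$ if $\sigma=1$.}
\end{equation}
For each cell, we give a bijection from the set of all current objects to the disjoint union of the next such sets, taken over the applicable lines of Table~\ref{tab:row}.

\emph{First cell.} If the position exceeds $a$, we record line~1. Otherwise, it equals $a$, since the top increases on the first $a$ positions. In this case, we decrease $a$ by one and put an arrow to the left of $\mathsf e_p$. This does not change the list of polynomials. Nor does it change the set of loops under consideration. Indeed, a top that increases on the first $a-1$ positions and has $n$ in position $a$ increases on the first $a$ positions, and by Lemma~\ref{lem:basic}(a) so does the whole loop.

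We now slide the arrow across $\mathsf e_p$, using \eqref{eq:split}. If the slide passes, we record line~2 and the head carries the arrow on. If it stops, we record line~3. Then $\mathsf e_p$ has become $\mathsf e_{p-1}$, and the arrow stays to its right as the new first letter.

\emph{Central cell with $\sigma=0$.} For the letters $\circ$ and $\bullet$, we record line~4 and change nothing. For the letter $\up$, the position is at least $j+1$. If it exceeds $j+1$, we record line~4. If it equals $j+1$, we record line~5, and the head picks up this arrow.

\emph{Central cell with $\sigma=1$.} For the letter $\circ$, we record line~4 and keep the loop.

For the letter $\up$, two arrows are adjacent, so all polynomials are symmetric in $z_j,z_{j+1}$. By Lemma~\ref{lem:basic}(a), multiplication by $s_j$ maps the loops of position $j$ bijectively to those of position $j+1$. It preserves the type, as $a<j<n-b$. We apply it and record line~4. The first arrow stays in this column, and the head carries the second one on.

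For the letter $\bullet$, we slide the arrow across it. Here $B''=1$. If the slide passes, we record line~4. If it stops, we delete the trivial step $B''$, replace the letter by the arrow, and record line~6.

\emph{Last cell.} Now $j=n-b$. If $\sigma=0$, we record line~7. If $\sigma=1$, we slide the arrow across $\mathsf h_q$. If the slide stops, we record line~9. Then $\mathsf h_q$ has become $\mathsf h_{q-1}$, and the arrow stays to its left as the new last letter.

After line~7 or line~9, the position exceeds $n-b$. It therefore equals $n$, and no polynomial involves $z_n$. Lemma~\ref{lem:basic}(b) gives a bijection with the loops in $S_{n-1}$ of type $(a,b-1)$, which form $\mathcal L(D')$.

If the slide passes, we record line~8. No polynomial now involves $z_j,\dots,z_n$. Multiplying successively by $s_j,\dots,s_{n-1}$ moves the entry $n$ of the top to the last position, bijectively by Lemma~\ref{lem:basic}(a). We discard the arrow and apply Lemma~\ref{lem:basic}(b). This gives the loops in $S_{n-1}$ of type $(a,b)$, which again form $\mathcal L(D')$.

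Each step is a bijection that establishes \eqref{eq:invariant} or ends the row. The composite is the required map, and it uses at most one slide per cell.
\end{proof}

Given a standard CSSPP, we form its loop by Proposition~\ref{prop:csspp} and apply Proposition~\ref{prop:row} $n$ times. The recorded entries are the rows of a standard ASTZ, from bottom to top.

For example, let $n=l=3$ and $d=2$, and take the CSSPP with rows $(5,4,3)$ and $(3)$. Omitting the trivial steps $e_0$ and $h_0$, its loop is
\[
123\xrightarrow{z_1+z_2}132\xrightarrow{A_2}123\xrightarrow{A_1}123.
\]
The position is $2=a$, and the first entry is $1$. The slide across $\bullet$ has $j=2$ and creates the break $(123,132)$. This break becomes neutral on crossing $A_2$ and is reflected at $A_1$ as the negative break $(123,213)$. It then travels backwards around the loop until it vanishes at $A_1$. The slide stops with the constant loop $213$, so the second entry is $-1$. Continuing, we obtain
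\[
\begin{matrix}5&4&3\\&3&\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix}0&0&0&1&0&0&0\\&1&0&0&0&0&\\&&1&-1&1&&\end{matrix}\,.
\]
Both objects have weight $MR^2$.

\subsection{From ASTZs to CSSPPs}

A standard ASTZ determines a sequence of rows $D\to D'\to\cdots$ that ends in a datum with $n=0$. We start from the unique loop of that datum and insert the rows from top to bottom, each from right to left. At each cell, the line of Table~\ref{tab:row} tells us which step to reverse. A slide is reversed by following its path backwards. Finally, we decode the loop by Proposition~\ref{prop:csspp}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Trec}, Proposition~\ref{prop:row}, and induction on $n$, the two procedures are mutually inverse bijections between $\mathcal L(D)$ and $\mathcal T(D)$ for every datum $D$. For words without arrows, Proposition~\ref{prop:csspp} identifies these sets with the standard objects of a given weight and support. There are at most $nl$ slides. Each involves a list of at most $l$ polynomials, so the running time is polynomial.
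\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
Central columns of zeros can be inserted and deleted without changing the weight. So there are $\gamma\binom{l-2}{\mu}$ standard ASTZs of the given weight, where $\gamma$ is their number for $l=\mu+2$. Every nonzero central column contains a $-1$. A non-standard ASTZ therefore has at most $\mu-1$ such columns, and there are $O(l^{\mu-1})$ non-standard ASTZs of this weight.

It remains to show that $\gamma>0$. By \cite{Hon20}, the weight has the same distribution on all $(n,l)$-ASTZs as on all CSSPPs of class $l-1$ with at most $n$ parts in the first row, for each $d$. Hence some CSSPP of some class $k$ has the given weight for $d=k$. Add $\mu+1-k$ to its parts of level at least $k$, and keep its $1$s. Give the special parts the levels $\mu,\dots,2,1$, row by row from the top and from left to right. The result is a standard CSSPP of class $\mu+1$, with the same weight for $d=\mu+1$. So $\gamma>0$ by Theorem~\ref{thm:main}. The statement for CSSPPs follows from Theorem~\ref{thm:main} and \cite{Hon20}.
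\end{proof}

\subsection{Alternating sign matrices as traces}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Put $E_i=(1-Mz_i)^{-1}$ and $X_i=1+xz_iE_i$. These are units, as the $z_i$ are nilpotent. Let $\langle F\rangle_n$ be the trace of $\Sch_w\mapsto F\cdot\Sch_w(X_1,\dots,X_n)$, and write $\int F=(\partial_{w_0}F)(0)$, where $w_0$ now denotes the longest permutation.

By \cite[Chapter~V]{Mac91}, the basis dual to $\Sch_w$ for the pairing $\int FG$ is $\Sch_{ww_0}(-z_n,\dots,-z_1)$, and $\sum_w\Sch_w(X)\Sch_{ww_0}(-y)=\prod_{i+j\le n}(X_i-y_j)$. Hence
\begin{equation}\label{eq:integral}
\langle F\rangle_n=\int F\prod_{i<j}(X_i-z_j).
\end{equation}
This yields two rules:
\begin{align}
\langle F\cdot(X_{j+1}-z_j)\rangle_n&=0\quad\text{if $F$ is symmetric in $z_j,z_{j+1}$},\label{eq:contact}\\
\Bigl\langle F\prod_{i<n}\frac{z_i}{X_i}\Bigr\rangle_n&=\bigl\langle F|_{z_n=0}\bigr\rangle_{n-1}.\label{eq:restrict}
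\end{align}
In \eqref{eq:contact}, the integrand is symmetric in $z_j,z_{j+1}$. For \eqref{eq:restrict}, we use that $\int z_1\cdots z_{n-1}G$ is the integral of $G|_{z_n=0}$ in $n-1$ variables.

We read the bottom row from left to right, subtracting each entry from the sum of its column. When $\sigma=1$, we count the head as an additional $1$-column. Let $j$ be the number of $1$-columns up to and including the head. Compute the $g_i$ from the current column sums, and write $E^g=\prod E_i^{g_i}$. We assign to the current state the value
\[
\Bigl\langle E^g\prod_{i\le j}\frac{z_iE_i}{X_i}\Bigr\rangle_n\quad\text{if }\sigma=0,
\qquad
\Bigl\langle\frac{E^g}{X_j}\prod_{i<j}\frac{z_i}{X_i}\Bigr\rangle_n\quad\text{if }\sigma=1.
\]
Initially, this is the trace in the theorem. At each column, the value is the weighted sum of the values of the possible next states.
\begin{compactitem}
\item For $\sigma=0$ and a $0$-column, the entry is $0$ and nothing changes.
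\item For $\sigma=0$ and a $1$-column, we use $1=x\,z_{j+1}E_{j+1}/X_{j+1}+1/X_{j+1}$. The first term is the entry $0$, of weight $x$. The second is the entry $1$, which raises $g_1,\dots,g_j$ by one.
\item For $\sigma=1$ and a $0$-column, we use $E_j/X_j=1/X_j+Mz_jE_j/X_j$. The first term is the entry $0$, which lowers $g_j$ by one. The second is the entry $-1$, of weight $M$, which lowers $g_1,\dots,g_j$ by one.
\item For $\sigma=1$ and a $1$-column, the entry is $0$. As $g_j=g_{j+1}$, rule \eqref{eq:contact} allows us to replace $1/X_j$ by $z_j/(X_jX_{j+1})$.
\end{compactitem}
At the end of the row, $j=n$. If $\sigma=0$, the value vanishes, since $z_1\cdots z_n=0$ in $H_n$. If $\sigma=1$, it equals $\langle E^g\rangle_{n-1}$ by \eqref{eq:restrict}. So the trace and the generating function obey the same recursion, and both equal $1$ for $n=1$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

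\subsection{Comparison with other constructions}

The slide follows an alternating path, as the involution principle of Garsia and Milne does. Its running time is controlled for two reasons. The height decreases along the path, and every slide begins and ends in unsigned sets, so an earlier slide is never revisited.

Turning commutation relations into local rules is Fomin's method of growth diagrams, applied to Bruhat chains by Lenart \cite{Len10}. Moving a break through the matrices $A_t$ is related to the insertion of Bergeron and Billey \cite{BB93} and to Little's bumps \cite{Lit03}. Iterating insertions around a pair of skew tableaux goes back to Sagan and Stanley \cite{SS90}; see also \cite{IMS23}.

For $p=q=0$, standard ASTZs with a given support are paths in the Bruhat graph of a Grassmannian. Such paths also govern the Chevalley formula for Chern classes of Schubert cells \cite{AMSS23}, while binomial determinants of the kind that count CSSPPs occur in Lascoux's formula for Chern classes of a tensor product \cite{Las78}. This parallel suggested the use of loops.

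The right-hand side of \eqref{eq:integral} is a form of Fischer's operator formula \cite{Fis06,FSA23}, whose relation to the coinvariant algebra is noted in \cite{FH25}. Our contribution in Theorem~\ref{thm:trace} is to read it as a trace. For $x=1$ and $M=0$, the substitution is the exponential of the differential operator studied in \cite{HPSW20}, which belongs to the $\mathfrak{sl}_2$-action of Gaetz and Gao \cite{GG20}.

\subsection{On a general bijection}

Theorem~\ref{thm:main} falls short of the full problem in two respects. It does not cover non-standard objects, so it says little about narrow trapezoids such as alternating sign triangles. Unlike the one-row bijection of \cite{Hon21}, it also does not preserve the inversion number.

Theorem~\ref{thm:trace} shows where the method stops. The matrices $A_{n-1},\dots,A_1$ factor the substitution $z\mapsto1+z$ into nonnegative steps, and this makes loops an unsigned set. Arbitrary alternating sign matrices call for the substitution $z\mapsto1+xz/(1-Mz)$ instead. Already for $n=3$, its diagonal entry at $\Sch_{231}=z_1z_2$ is $x^2-xM$. In the Schubert basis, it is therefore not a product of matrices over $\mathbb N[x,M]$, and a general bijection along these lines would need different intermediate objects.

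\begin{thebibliography}{AMSS23}

\bibitem[ABF20]{ABF20} A.~Ayyer, R.~E. Behrend, and I.~Fischer. Extreme diagonally and antidiagonally symmetric alternating sign matrices of odd order. \emph{Adv. Math.} 367, 2020.

\bibitem[AMSS23]{AMSS23} P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann, and C.~Su. Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells. \emph{Duke Math. J.} 172, 2023.

\bibitem[Ayy10]{Ayy10} A.~Ayyer. A natural bijection between permutations and a family of descending plane partitions. \emph{European J. Combin.} 31, 2010.

\bibitem[BB93]{BB93} N.~Bergeron and S.~Billey. RC-graphs and Schubert polynomials. \emph{Experiment. Math.} 2, 1993.

\bibitem[BDZ12]{BDZ12} R.~E. Behrend, P.~Di Francesco, and P.~Zinn-Justin. On the weighted enumeration of alternating sign matrices and descending plane partitions. \emph{J. Combin. Theory Ser. A} 119, 2012.

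\bibitem[FH25]{FH25} I.~Fischer and H.~H\"ongesberg. The number of monotone trapezoids with prescribed bottom row. arXiv:2502.09343.

\bibitem[Fis06]{Fis06} I.~Fischer. The number of monotone triangles with prescribed bottom row. \emph{Adv. in Appl. Math.} 37, 2006.

\bibitem[Fis19]{Fis19} I.~Fischer. A constant term approach to enumerating alternating sign trapezoids. \emph{Adv. Math.} 356, 2019.

\bibitem[FK19]{FK19} I.~Fischer and M.~Konvalinka. A bijective proof of the ASM theorem, Part II: ASM enumeration and ASM-DPP relation. arXiv:1912.01354.

\bibitem[FS94]{FS94} S.~Fomin and R.~P. Stanley. Schubert polynomials and the nilCoxeter algebra. \emph{Adv. Math.} 103, 1994.

\bibitem[FSA23]{FSA23} I.~Fischer and F.~Schreier-Aigner. The relation between alternating sign matrices and descending plane partitions: $n+3$ pairs of equivalent statistics. \emph{Adv. Math.} 413, 2023.

\bibitem[Ful18]{Ful18} M.~Fulmek. A bijection between permutation matrices and descending plane partitions without special parts, which respects the quadruplet of statistics considered by Behrend, Di Francesco and Zinn-Justin. arXiv:1806.05381.

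\bibitem[GG20]{GG20} C.~Gaetz and Y.~Gao. A combinatorial $\mathfrak{sl}_2$-action and the Sperner property for the weak order. \emph{Proc. Amer. Math. Soc.} 148, 2020.

\bibitem[H\"on20]{Hon20} H.~H\"ongesberg. A fourfold refined enumeration of alternating sign trapezoids. arXiv:2006.13388.

\bibitem[H\"on21]{Hon21} H.~H\"ongesberg. Weight-preserving bijections between integer partitions and a class of alternating sign trapezoids. arXiv:2102.07555.

\bibitem[HPSW20]{HPSW20} Z.~Hamaker, O.~Pechenik, D.~E. Speyer, and A.~Weigandt. Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley. \emph{Algebr. Comb.} 3, 2020.

\bibitem[IMS23]{IMS23} T.~Imamura, M.~Mucciconi, and T.~Sasamoto. Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials. \emph{Forum Math. Pi} 11, 2023.

\bibitem[KV97]{KV97} A.~Kohnert and S.~Veigneau. Using Schubert basis to compute with multivariate polynomials. \emph{Adv. in Appl. Math.} 19, 1997.

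\bibitem[Las78]{Las78} A.~Lascoux. Classes de Chern d'un produit tensoriel. \emph{C. R. Acad. Sci. Paris S\'er. A} 286, 1978.

\bibitem[Len10]{Len10} C.~Lenart. Growth diagrams for the Schubert multiplication. \emph{J. Combin. Theory Ser. A} 117, 2010.

\bibitem[Lit03]{Lit03} D.~P. Little. Combinatorial aspects of the Lascoux--Sch\"utzenberger tree. \emph{Adv. Math.} 174, 2003.

\bibitem[Mac91]{Mac91} I.~G. Macdonald. \emph{Notes on Schubert Polynomials}. LaCIM, Montr\'eal, 1991.

\bibitem[MRR83]{MRR83} W.~H. Mills, D.~P. Robbins, and H.~Rumsey, Jr. Alternating sign matrices and descending plane partitions. \emph{J. Combin. Theory Ser. A} 34, 1983.

\bibitem[Sch26]{Sch26} M.~J. Schlosser. A local bijection between alternating sign matrices and descending plane partitions and a Striker--Fulmek-type $q$-statistic. arXiv:2606.13653.

\bibitem[Sot96]{Sot96} F.~Sottile. Pieri's formula for flag manifolds and Schubert polynomials. \emph{Ann. Inst. Fourier} 46, 1996.

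\bibitem[SS90]{SS90} B.~E. Sagan and R.~P. Stanley. Robinson--Schensted algorithms for skew tableaux. \emph{J. Combin. Theory Ser. A} 55, 1990.

\bibitem[Str11]{Str11} J.~Striker. A direct bijection between descending plane partitions with no special parts and permutation matrices. \emph{Discrete Math.} 311, 2011.

\end{thebibliography}

\end{document}
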